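\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\slr}{\mathrm{SL}_2(\mathbb R)}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}

\begin{document}
\title{\textbf{A short proof of Fourier decay for stationary measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jialun Li proved that the stationary measure on $\mathbb P^1$ of a Zariski dense random walk on $\slr$ with an exponential moment has Fourier decay, uniformly over smooth non-degenerate phases. We give a short proof based on a maximum principle and the sum of a geometric progression. It uses no renewal theorem, transfer operator or large deviation estimate, and it needs only a first moment.
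\end{abstract}

\section{Introduction}

Let $G=\slr$ act on the projective line $X=\mathbb P^1$, and let $\mu$ be a Borel probability measure on $G$. A probability measure $\nu$ on $X$ is \emph{$\mu$-stationary} if $\nu=\int g_*\nu\dd\mu(g)$. We make two assumptions throughout the paper:
\begin{itemize}
\item the group generated by the support of $\mu$ is Zariski dense in $G$;
\item $\mu$ has a finite first moment, that is, $\int\log\|g\|\dd\mu(g)<\infty$.
\end{itemize}
By a theorem of Furstenberg, exactly one stationary measure $\nu$ exists. Parametrizing lines by their angle turns $X$ into the circle $\R/\pi\Z$, on which $\nu$ has Fourier coefficients $\widehat\nu(k)=\int e^{2ikx}\dd\nu(x)$.

\begin{thm}\label{thm:fourier}
The measure $\nu$ is Rajchman: $\widehat\nu(k)\to0$ as $|k|\to\infty$.
\end{thm}

This follows from a uniform statement on oscillatory integrals, which is our main theorem.

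\begin{thm}\label{thm:main}
Let $C_1>0$. As $|\xi|\to\infty$,
\[
\int_X e^{i\xi\phi(x)}r(x)\dd\nu(x)\longrightarrow0,
\]
uniformly over all functions $\phi:X\to\R$ and $r:X\to\mathbb C$ such that $\|\phi\|_{C^2}\le C_1$, $\|r\|_{C^1}\le C_1$ and $|\phi'|\ge1/C_1$ on the support of $r$.
\end{thm}

\begin{cor}\label{cor:main}
The image of $\nu$ under any $C^2$ diffeomorphism $\phi$ of $X$ is Rajchman.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{thm:fourier}]
Write $1=r_1+r_2$, with each $r_j$ smooth and supported in a proper arc. Near this arc $\phi$ lifts to a real function, which we extend to a $C^2$ function on $X$. Apply Theorem \ref{thm:main} to the two pieces with $\xi=2k$. The identity map gives Theorem \ref{thm:fourier}.
\end{proof}

These three statements are due to Li \cite{Li18}, who assumed that $\int\|g\|^{\alpha}\dd\mu(g)<\infty$ for some $\alpha>0$. His proof goes through a renewal theorem for the Cartan projection, obtained from the spectral theory of transfer operators. Dinh, Kaufmann and Wu \cite{DKW} carried out the same strategy under a second moment. We have not found the case of a first moment in the literature.

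Several other methods are known. Following Bourgain and Dyatlov \cite{BD}, Li \cite{Li22} used sum-product estimates to get a polynomial rate under an exponential moment. Algom, Rodriguez Hertz and Wang \cite{ARW} treated self-conformal measures, which include some of the measures $\nu$, by means of a local limit theorem. Lequen and Sahlsten \cite{LS} gave an elementary proof of polynomial decay for Patterson--Sullivan measures of Schottky groups, when the dimension exceeds $1/2$.

\begin{rem}
The proof below gives no rate of decay. On the other hand, it uses the bounds on $r'$ and $\phi''$ only as a modulus of continuity for $r$ and $\phi'$. So these bounds can be replaced by the equicontinuity of $r$ and $\phi'$, and Corollary \ref{cor:main} holds for $C^1$ diffeomorphisms.
\end{rem}

\textbf{The strategy of proof}:
Replacing $\nu$ by $g_*\nu$ turns the oscillatory integral into a bounded $\mu$-harmonic function of $g$. By a maximum principle, it is enough to find cancellation along a fixed proportion of the trajectories, however small. Thus no equidistribution theorem is needed. We find $N$ elements of the semigroup generated by $\mu$ which contract towards the same point, with derivatives nearly in the ratio $1:2:\cdots:N$. They produce oscillations at frequencies close to $\kappa,2\kappa,\dots,N\kappa$, and summing a geometric progression shows that one of these frequencies gives cancellation. Section \ref{sec:main} proves the theorem from these two facts, which are established in Sections \ref{sec:average} and \ref{sec:rankone}.

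The ingredients have the following origins. The combination of a stopping time with the Cauchy--Schwarz inequality in \eqref{eq:cs} is Li's. Averaging over frequencies goes back to Wiener's lemma; a lemma of Hochman \cite{Hoc} plays this role in \cite{ARW}. The maximum principle is modelled on the classical proofs of the Choquet--Deny lemma and the renewal theorem \cite[Chapter XI]{Fel}, and Lemma \ref{lem:overshoot} is an overshoot estimate in the manner of Wald and Lorden. Proposition \ref{prop:rankone} is a form of the non-arithmeticity theorem of Benoist \cite{Ben}, and we prove it with rank one limits, as do Guivarc'h and Urban \cite{GU}. Our contribution is to combine these ideas in a way that bypasses the limit theorems.

\textbf{Notation}: Norms are Euclidean norms and the associated operator norms. We write $[y]\in X$ for the line spanned by a nonzero vector $y$, and $e_1=(1,0)^{\mathsf T}$. The \emph{semigroup} generated by the support of $\mu$ is denoted by $\Gamma$.

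\section{Preliminaries on the random walk}\label{sec:prelim}

We use only the following classical facts on random matrix products; see \cite{Fur}, \cite[Part A, Chapters II and III]{BL} or \cite[Chapter 4]{BQ}. The second is the law of large numbers, with positivity of the Lyapunov exponent, for the transpose of $\mu$.

\begin{thm}\label{thm:furstenberg}
Under our two assumptions, the stationary measure $\nu$ is unique and has no atoms. Moreover, there is $\sigma_\mu>0$ such that $\frac1n\int\log\|\ell g\|\dd\mu^{*n}(g)\to\sigma_\mu$, uniformly over unit row vectors $\ell$.
\end{thm}

The Zariski closure of a subsemigroup of $G$ is a group. Hence $\Gamma$ is Zariski dense, and it contains a basis of $\mathrm M_2(\R)$. It is unbounded because $\sigma_\mu>0$, so $g\mapsto\operatorname{tr}(g\gamma)$ is unbounded on $\Gamma$ for some $\gamma$ in this basis. Thus $\Gamma$ contains an element with $|\operatorname{tr}|>2$, whose square has distinct positive eigenvalues. Conjugating $\mu$ by an element of $G$ only changes the constant $C_1$ in Theorem \ref{thm:main}. We may therefore assume that $\Gamma$ contains
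\[
a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}\text{ with }\lambda>1,
\qquad\text{and we set}\qquad
\Pi=\lim_{m\to\infty}\lambda^{-m}a^m=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
By Zariski density, we can also fix an element $b\in\Gamma$ with no zero entry.

For $z\in\R$ let $v(z)=(1,z)^{\mathsf T}$, and call $z$ the \emph{slope} of the line $[v(z)]$. Since $\nu$ has no atoms, we may regard it as a measure on the set $\R$ of slopes. Two formulas follow directly from $\det g=1$. First, the angle $[gv(z)]\in\R/\pi\Z$ satisfies
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dz}[gv(z)]=\|gv(z)\|^{-2}.
\end{equation}
Second, if $\ell$ is the first row of $g$ and the lines $[gy],[gy']$ have slopes $z,z'\in\R$, then
\begin{equation}\label{eq:slopes}
|z-z'|=\frac{|\det(y,y')|}{|\ell y|\,|\ell y'|}.
\end{equation}

\section{Decay of the oscillatory integrals}\label{sec:main}

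In this section we deduce Theorem \ref{thm:main} from two propositions, whose proofs are postponed.

\begin{prop}\label{prop:average}
For every $\epsilon\in(0,1)$ there is an integer $N$ with the following property. Let $J\subset\R$ be a compact interval, let $\kappa$ be a real number with $|\kappa|\ge1$, and let $\psi_1,\dots,\psi_N:J\to\R$ be $C^1$ functions with $|\psi_j'-j\kappa|\le\epsilon|\kappa|$. Then
\[
\frac1N\sum_{j=1}^N\Big|\int_Je^{i\psi_j}\dd\nu\Big|^2\le3\epsilon.
\]
\end{prop}

\begin{prop}\label{prop:rankone}
For every $s>0$, the distance from $s\Pi$ to the set $\lambda^{-m}\Gamma$ tends to $0$ as $m\to+\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any sequence $|\xi_n|\to\infty$ and any pairs $(\phi_n,r_n)$ as in the theorem. Put
\[
F_n(g)=\int_Xe^{i\xi_n\phi_n(gx)}r_n(gx)\dd\nu(x),\qquad
L=\sup_{g\in G}\ \limsup_{n\to\infty}|F_n(g)|\le C_1.
\]
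It suffices to show that $L=0$. Suppose that $L>0$.

\textbf{Step 1}: We choose finitely many open subsets of $G$.
Let $\epsilon=(L/8C_1)^2$, let $N$ be given by Proposition \ref{prop:average}, and let $J$ be a compact interval with $\nu(J)\ge1-\epsilon$. As $e_1$ and $be_1$ form a basis, there is $c>0$ such that, for every $u\in G$, at least one of the matrices $g=u$ and $g=ub$ satisfies
\begin{equation}\label{eq:good}
\|ge_1\|\ge c\|g\|.
\end{equation}
Let $\eta>0$ be small in terms of $C_1,\epsilon,N,J,c$, as specified in Step 2. By Proposition \ref{prop:rankone} with $s=j^{-1/2}$, there is $\rho=\lambda^m$ such that each of the open sets
\[
U_j=\{w\in G:\ \|\rho^{-1}\sqrt j\,w-\Pi\|<\eta\},\qquad1\le j\le N,
\]
meets $\Gamma$. The sets $bU_j$ then meet $\Gamma$ too. So there is $p>0$ such that all these $2N$ sets have mass at least $p$ for the probability measure $\tilde\mu=\sum_{k\ge1}2^{-k}\mu^{*k}$.

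\textbf{Step 2}: We claim that if $g$ satisfies \eqref{eq:good} and $|\xi_n|\ge C_1\rho^2\|g\|^2$, then there is an index $j$ such that $|F_n(gw)|\le L/2$ for all $w\in U_j$.

It is enough to take arbitrary elements $w_j\in U_j$ and to show that $\min_j|F_n(gw_j)|\le L/2$. In this step, implied constants depend only on $C_1$, $J$ and $c$. Since $\Pi v(z)=e_1$, inequality \eqref{eq:good} gives, for $z\in J$,
\[
\|\rho^{-1}\sqrt j\,gw_jv(z)-ge_1\|\le\eta\|g\|\|v(z)\|=O(\eta)\|ge_1\|.
\]
Let $x_0=[ge_1]$ and $x_j(z)=[gw_jv(z)]$. Using \eqref{eq:derivative}, we get on $J$
\begin{equation}\label{eq:linear}
x_j(z)=x_0+O(\eta),\qquad x_j'(z)=j\rho^{-2}\|ge_1\|^{-2}(1+O(\eta)).
\end{equation}
Set $\psi_j=\xi_n\,\phi_n\circ x_j$. On $J$ we have $r_n\circ x_j=r_n(x_0)+O(\eta)$, so for $\eta$ small,
\begin{equation}\label{eq:amplitude}
|F_n(gw_j)|\le|r_n(x_0)|\,\Big|\int_Je^{i\psi_j}\dd\nu\Big|+2C_1\epsilon.
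\end{equation}
If $r_n(x_0)=0$, the claim follows. Otherwise $|\phi_n'(x_0)|\ge1/C_1$, and \eqref{eq:linear} yields
\[
\psi_j'=j\kappa(1+O(\eta))\ \text{ on }J,\qquad\text{where }\kappa=\xi_n\phi_n'(x_0)\rho^{-2}\|ge_1\|^{-2}.
\]
Here $|\kappa|\ge1$ by the assumption on $\xi_n$. We take $\eta$ so small that this $O(\eta)$ is at most $\epsilon/N$ in absolute value. Then Proposition \ref{prop:average} applies, and by \eqref{eq:amplitude} some $j$ satisfies
\[
|F_n(gw_j)|\le C_1\sqrt{3\epsilon}+2C_1\epsilon\le4C_1\sqrt\epsilon=L/2.
\]

\textbf{Step 3}: We conclude by a maximum principle.
Fix $u\in G$, and apply Step 2 to $g=u$ or $g=ub$. For all large $n$, the set of $w$ with $|F_n(uw)|\le L/2$ contains one of the sets $U_j$, $bU_j$, so it has $\tilde\mu$-measure at least $p$. Stationarity gives $F_n(u)=\int F_n(uw)\dd\tilde\mu(w)$, and therefore
\[
|F_n(u)|\le\int_G\max\{|F_n(uw)|,L\}\dd\tilde\mu(w)-pL/2.
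\]
The integrand is bounded by $C_1$, and by the definition of $L$ it tends to $L$ for every $w$. Hence $\limsup_n|F_n(u)|\le L-pL/2$. As $p$ does not depend on $u$, we obtain $L\le L-pL/2$, a contradiction.
\end{proof}

\section{Stopping time and average over frequencies}\label{sec:average}

By Theorem \ref{thm:furstenberg}, there is an integer $q$ such that $\int\log\|\ell h\|\dd\mu^{*q}(h)\ge2$ for all unit row vectors $\ell$. Let $h_1,h_2,\dots$ be independent with law $\mu^{*q}$. Let $g_n=h_1\cdots h_n$, with $g_0$ the identity, and let $\ell_n$ be the first row of $g_n$, so that $\ell_{n+1}=\ell_nh_{n+1}$. For $t>0$, define
\[
S_n=\log\|\ell_n\|-t,\qquad\tau=\inf\{n\ge0:\ S_n\ge0\}.
\]

\begin{lem}\label{lem:overshoot}
The time $\tau$ is almost surely finite, and $\Prob(S_\tau>K)\to0$ as $K\to\infty$, uniformly in $t>0$.
\end{lem}

\begin{proof}
The variables $H_n=\log\|h_n\|$ are integrable, and $|S_{n+1}-S_n|\le H_{n+1}$. Choose $A>0$ with $\E(H_1-A)^+\le1$. By the choice of $q$,
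\[
\E\big[\min\{S_{n+1}-S_n,A\}\bigm|h_1,\dots,h_n\big]\ge1.
\]
For $k\ge0$, let $\chi(s)=\max\{-k,\min\{s,A\}\}$. The increment $\chi(S_{n+1})-\chi(S_n)$ is at least $\min\{S_{n+1}-S_n,A\}$ when $-k\le S_n<0$, and it is nonnegative when $S_n<-k$. We sum these increments over $n<\min\{\tau,M\}$, take expectations, and let $M\to\infty$. This gives
\begin{equation}\label{eq:visits}
\E\,\#\{n<\tau:\ S_n\ge-k\}\le A-\chi(S_0)=A+\min\{k,t\}.
\end{equation}
Letting $k\to\infty$ shows that $\E\tau\le A+t$.

If $S_\tau>K>0$, then $n=\tau-1$ satisfies $H_{n+1}>K$ and $S_n\ge-H_{n+1}$. Since $H_{n+1}$ is independent of $h_1,\dots,h_n$ and has the law of $H_1$, inequality \eqref{eq:visits} implies
\[
\Prob(S_\tau>K)\le\sum_{n\ge0}\Prob(n<\tau,\ S_n\ge-H_{n+1},\ H_{n+1}>K)\le\E\big[(A+H_1)\mathbf 1_{H_1>K}\big].
\]
The last term is independent of $t$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
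Since $\nu$ has no atoms and $X$ is compact, there is $\delta\in(0,1)$ such that $\nu\{x\in X:|\sin(x-x')|<\delta\}\le\epsilon/4$ for all $x'\in X$. Choose $K>0$ with $\Prob(S_\tau>K)\le\epsilon/4$ for all $t$. Put $\beta=\delta^3e^{-2K}$, and fix $N\ge1/(\epsilon\sin(\beta/2))$. These choices depend only on $\epsilon$ and $\mu$. Given $\kappa$, define $t>0$ by $e^{2t}=\delta^{-2}|\kappa|$.

Let $y,y'$ be random unit vectors, independent of each other and of the walk, such that $[y]$ and $[y']$ have law $\nu$. Let $Z,Z'$ be the slopes of $[g_\tau y]$ and $[g_\tau y']$. For a bounded Borel function $f$, the sequence $\int f\dd(g_n)_*\nu$ is a bounded martingale, so optional stopping gives $\E f(Z)=\int f\dd\nu$. Conditionally on $g_\tau$, the variables $Z,Z'$ are independent and have the same law. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Big|\int f\dd\nu\Big|^2\le\E\,\big|\E[f(Z)\mid g_\tau]\big|^2=\E\big[f(Z)\overline{f(Z')}\big].
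\end{equation}

Let $\theta=\kappa(Z-Z')$ and $\ell=\ell_\tau/\|\ell_\tau\|$. Formula \eqref{eq:slopes} reads
\[
|\theta|=\delta^2e^{-2S_\tau}\frac{|\det(y,y')|}{|\ell y|\,|\ell y'|}.
\]
Each of $|\det(y,y')|$, $|\ell y|$ and $|\ell y'|$ is the sine of the angle between a line of law $\nu$ and an independent line. So, on an event $\Omega$ of probability at least $1-\epsilon$, all three lie in $[\delta,1]$ and $0\le S_\tau\le K$. On $\Omega$ we have $\beta\le|\theta|\le1$. If in addition $Z,Z'\in J$, then $|\psi_j(Z)-\psi_j(Z')-j\theta|\le\epsilon|\theta|\le\epsilon$, and hence
\[
\Big|\frac1N\sum_{j=1}^Ne^{i(\psi_j(Z)-\psi_j(Z'))}\Big|\le\epsilon+\Big|\frac1N\sum_{j=1}^Ne^{ij\theta}\Big|\le\epsilon+\frac1{N\sin(\beta/2)}\le2\epsilon.
\]
Now apply \eqref{eq:cs} to $f=\mathbf 1_Je^{i\psi_j}$ and average over $j$. The event $\Omega$ contributes at most $2\epsilon$, and its complement at most $\epsilon$.
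\end{proof}

\section{Rank one approximation}\label{sec:rankone}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
Let $\Delta$ be the closure of $\bigcup_{m\in\Z}\lambda^{-m}\Gamma$ in $\mathrm M_2(\R)$. It is a semigroup containing $\Pi$, so it contains $\Pi g\Pi=g_{11}\Pi$ for every $g\in\Gamma$. The set
\[
\Lambda=\{s>0:\ s\Pi\in\Delta\}
\]
is a closed subsemigroup of $\R_{>0}$ containing $\lambda^{\Z}$. It is a group, because a nonempty closed subsemigroup of the compact group $\R_{>0}/\lambda^\Z$ is a subgroup. For all large $k$, it contains the positive number
\[
\lambda^{-k}(ba^kb)_{11}=b_{11}^2+b_{12}b_{21}\lambda^{-2k}.
\]
As $b$ has no zero entry, these numbers are distinct and converge to $b_{11}^2>0$. So the closed group $\Lambda$ is not discrete, and $\Lambda=\R_{>0}$.

Thus, for every $s>0$, the distances from $s\Pi$ to the sets $\lambda^{-m}\Gamma$ have infimum $0$. They are nonincreasing in $m$, since right multiplication by $a/\lambda$ does not increase norms, fixes $s\Pi$, and maps $\lambda^{-m}\Gamma$ into $\lambda^{-m-1}\Gamma$.
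\end{proof}

\end{document}
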